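\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\pf}{\mathcal{P}_f}
\newcommand{\bS}{\beta S}
\newcommand{\sub}{\subseteq}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title[A formula for factoring a minimal ultrafilter]{A formula for the
thick and syndetic factors of a minimal ultrafilter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be an infinite discrete semigroup. Brian and Hindman proved that
each ultrafilter $p$ in the smallest ideal of $\bS$ is generated by a
maximal filter $\F$ of thick sets together with a maximal filter $\G$ of
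syndetic sets.

We give a short direct proof, with the same two filters. One formula
writes each member of $p$ as the intersection of a member of $\F$ and a
member of $\G$. A second produces, for each set outside $\G$, a member of
$\G$ whose intersection with it is not syndetic.

The same method gives their closed transversals for the minimal left
ideals. It also gives a short proof of their theorem that, under weak
cancellation assumptions, $S^*\setminus\{p\}$ is not normal.
\end{abstract}

\maketitle

\section{Introduction}

We fix an infinite discrete semigroup $S$, view $\bS$ as the space of
ultrafilters on $S$, and write $S^*=\bS\setminus S$. For $A\sub S$ and
$s\in S$ put $s^{-1}A=\{t\in S: st\in A\}$. For $x\in\bS$ put
\[
A/x=\{s\in S: s^{-1}A\in x\}=\{s\in S: A\in sx\}.
\]
The usual multiplication of $\bS$ is given by the rule
\begin{equation}\label{eq:product}
A\in yx \quad\text{if and only if}\quad A/x\in y .
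\end{equation}
It is associative, and $y\mapsto yx$ is continuous for each $x$. In
particular the left ideal $\bS\,x=\cl{Sx}$ is closed. If
$\emptyset\ne X\sub\bS$, then $\bigcap X$ is a filter, and the
ultrafilters containing it are the points of $\cl X$.

We need two textbook facts about ideals
\cite[Corollary 2.6 and Theorem 1.64]{HS}.
\begin{itemize}
\item Each left ideal of $\bS$ contains a minimal left ideal, and each
minimal left ideal contains an idempotent.
\item The smallest ideal $K(\bS)$ is partitioned by the minimal left
ideals, and also by the minimal right ideals.
\end{itemize}
The points of $K(\bS)$ are the \emph{minimal ultrafilters}. We write
$E(R)$ for the set of idempotents in $R$.

Let $p$ be a minimal ultrafilter, lying in the minimal left ideal $L$ and
the minimal right ideal $R$. The main theorem of Brian and Hindman
\cite[Theorem 2.7]{BH} says that $\F=\bigcap L$ is maximal among filters
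of thick sets, that $\G=\bigcap\big(pE(R)\big)$ is maximal among filters
of syndetic sets, and that $\F\cup\G$ generates $p$. It also identifies
$\F$ as the only such maximal thick filter inside $p$. We prove all of
this as Theorem~\ref{thm:factor}.

The proof in \cite{BH}, the only one we know of, goes through closed
subsets of $\bS$. It uses the groups in $K(\bS)$ to show that
$\cl{pE(R)}$ is a transversal for the minimal left ideals. It then
translates this into the language of filters, by way of results from
\cite{BHM} and \cite{Brian} and a compactness argument.

Our proof exhibits the required sets instead. Let $e$ be the idempotent
in $L\cap R$. Each $A\in p$ factors as
\[
A=\big(A\cup (A/e)^c\big)\cap\big(A\cup A/e\big),
\]
where $^c$ denotes complement in $S$, and the two factors belong to $\F$
and $\G$ respectively. If $A\notin\G$, then $A\notin pf$ for some
$f\in E(R)$, and $A^c/f$ is a member of $\G$ whose intersection with $A$
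is not syndetic. Each of these claims is checked in a line or two. The
transversal theorem is not needed. We give it a short proof as well
(Theorem~\ref{thm:transversal}).

The displayed formula is due to Griffin \cite[proof of Theorem 1.3]{Griffin}.
He used it, with a minimal idempotent chosen for the set at hand, to write
a single piecewise syndetic set as the intersection of a thick set and a
syndetic set. The ``derived sets'' $A/x$ are studied further by Burns et
al.\ \cite{Burns}. The identity $pgf=pf$ for $f,g\in E(R)$ is central to
\cite{BH}, as it is here. What we add is that one choice of $e$ puts
Griffin's factors into $\F$ and $\G$ for all $A\in p$ at once, and that
derived sets also witness the maximality of $\G$.

A point $q\in\N^*$ is a \emph{non-normality point} if
$\N^*\setminus\{q\}$ is not normal. Under $\mathsf{CH}$ every point is
one \cite{Raj,Warren}. For classes of such points in $\mathsf{ZFC}$, see
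\cite{BS,Logunov}. The principal application in \cite{BH}, with a proof
credited there to Strauss, is that minimal ultrafilters are non-normality
points of $S^*$ when $S$ satisfies weak cancellation assumptions. That
proof rests on a construction of $2^{2^{|S|}}$ minimal left ideals inside
a prescribed intersection of open sets. In Section~\ref{sec:topology} we
keep the two closed sets used there, and the idea of moving to a second
minimal left ideal, but replace the construction by a choice of disjoint
finite blocks. The conclusion holds for every space between $K(\bS)$ and
$\bS$.

\section{Transversals and the two factors}\label{sec:factor}

Here $S$ is arbitrary. The first lemma is standard, and we include its
proof to show how little algebra is involved.

\begin{lemma}\label{lem:algebra}
Let $M$ be a minimal left ideal and $R$ a minimal right ideal of $\bS$.
\begin{enumerate}
\item Each idempotent of $M$ is a right identity for $M$, and each
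idempotent of $R$ is a left identity for $R$.
\item $M\cap R$ contains exactly one idempotent.
\end{enumerate}
\end{lemma}

\begin{proof}
If $g\in M$ is idempotent, then $M=\bS\,g$ by minimality, and $(xg)g=xg$.
The argument for $R$ is symmetric.

For (2), take an idempotent $g\in M$ and a point $z\in RM\sub M\cap R$.
Since $Mz=M$, we have $g=yz$ for some $y\in M$. Then $zy\in M\cap R$ and
$(zy)(zy)=zgy=zy$. If $f,f'\in M\cap R$ are idempotents, then $f=ff'=f'$
by (1).
\end{proof}

For the rest of the paper, $p$ is a minimal ultrafilter, $L$ and $R$ are
the minimal left and right ideals containing it, $e$ is the idempotent in
$L\cap R$, and
\[
E=E(R),\qquad \F=\textstyle\bigcap L,\qquad \G=\bigcap (pE).
\]
By Lemma~\ref{lem:algebra}, $E$ meets every left ideal, $pe=p=ep$, and
$gf=f$ for all $f,g\in E$. Since $p$ belongs to both $L$ and $pE$, both
filters are contained in $p$.

Because $x$ is an ultrafilter, the map $A\mapsto A/x$ preserves
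complements, finite unions and finite intersections. Also
\begin{equation}\label{eq:compose}
(A/x)/y=A/(yx),
\end{equation}
since by \eqref{eq:product} both sides equal $\{s\in S: A\in syx\}$.

\begin{lemma}\label{lem:derived}
If $f\in E$ and $A\in pf$, then $A/f\in\G$.
\end{lemma}

\begin{proof}
For each $g\in E$ we have $A\in pf=(pg)f$, that is, $A/f\in pg$.
\end{proof}

The next result is \cite[Theorem 2.1]{BH}. It plays no part in the proof
of Theorem~\ref{thm:factor}.

\begin{theorem}\label{thm:transversal}
Let $C=\cl{pE}$.
\begin{enumerate}
\item If $M$ is a minimal left ideal and $f$ is the idempotent in
$M\cap R$, then $C\cap M=\{pf\}$. In particular $C\cap L=\{p\}$ and
$C\cap K(\bS)=pE$.
\item For each minimal right ideal $R'$, the sets $qE(R')$ with
$q\in L\cap R'$ partition $R'$. Taken over all $R'$, they partition
$K(\bS)$ into relatively closed sets, each having exactly one point in
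every minimal left ideal.
\end{enumerate}
\end{theorem}

\begin{proof}
Certainly $pf\in C\cap M$. Let $q\in C\cap M$. If $A\in pf$, then
$A/f\in\G\sub q$, so $A\in qf=q$. Thus $q=pf$, which proves (1).

For (2), let $e'$ be the idempotent in $L\cap R'$. Given $x\in R'$, take
$f\in E(R')$ in the minimal left ideal containing $x$. Then
$x=xf=(xe')f$, and $xe'\in L\cap R'$. Conversely, if $x=qg$ with
$q\in L\cap R'$ and $g\in E(R')$, then $x\in R'$ and $xe'=qe'=q$. So the
sets $qE(R')$ partition $R'$. The rest is (1) with $q$ in place of $p$.
\end{proof}

Write $\pf(S)$ for the family of finite nonempty subsets of $S$. A set
$A\sub S$ is \emph{thick} if $\bigcap_{s\in H}s^{-1}A\neq\emptyset$ for
every $H\in\pf(S)$. It is \emph{syndetic} if $\bigcup_{s\in H}s^{-1}A=S$
for some $H\in\pf(S)$, that is, if $A^c$ is not thick. As in \cite{BH}, a
filter is \emph{$\Theta$-maximal} if it is maximal among the filters
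consisting of thick sets, and \emph{$\Sigma$-maximal} if it is maximal
among those consisting of syndetic sets. The following restates these
notions of size in terms of derived sets (compare \cite[Theorem 2.9]{BHM}).

\begin{lemma}\label{lem:size}
Let $\A$ be a family of subsets of $S$, and let $B\sub S$.
\begin{enumerate}
\item All finite intersections of members of $\A$ are thick if and only
if there is $x\in\bS$ with $A/x=S$ for every $A\in\A$.
\item $B$ is syndetic if and only if $B/x\neq\emptyset$ for every
$x\in\bS$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each side of (1) says that $\{s^{-1}A: s\in S,\ A\in\A\}$ has the finite
intersection property. For (2), apply (1) to $\{B^c\}$.
\end{proof}

\begin{theorem}[Brian and Hindman]\label{thm:factor}
The filter $\F$ is $\Theta$-maximal, the filter $\G$ is $\Sigma$-maximal,
and $\F\cup\G$ generates $p$. Indeed
\[
p=\{T\cap B: T\in\F,\ B\in\G\}.
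\]
No other $\Theta$-maximal filter is contained in $p$, and
\[
\F=\{A\in p: s^{-1}A\in p\text{ for all }s\in S\}.
\]
\end{theorem}

\begin{proof}
For $x\in\bS$ let $\F_x=\{A\sub S: A/x=S\}$. By \eqref{eq:product},
$\F_x=\bigcap(\bS\,x)$. As $L=\bS\,p$, we have $\F=\F_p$. Since
$\F\sub p$, this is the last formula of the theorem.

\emph{Factoring.} Let $A\in p$, and put $T=A\cup(A/e)^c$ and
$B=A\cup A/e$. Then $A=T\cap B$. Since $pe=p$, Lemma~\ref{lem:derived}
gives $B\in\G$, and \eqref{eq:compose} gives
\[
T/p=A/p\cup(A/p)^c=S,
\]
so $T\in\F$. The reverse inclusion holds because $\F\cup\G\sub p$.

\emph{The syndetic factor.} Let $B\in\G$ and $x\in\bS$. Choose $y$ with
$yx\in E$. Then $B\in pyx$, so $B/x$ belongs to $py$ and is nonempty.
Hence $B$ is syndetic.

Now let $A\notin\G$, and choose $f\in E$ with $A^c\in pf$. Then
$B=A^c/f$ belongs to $\G$ by Lemma~\ref{lem:derived}. Since $ff=f$,
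\[
(A\cap B)/f=(A/f)\cap(A^c/f)=\emptyset .
\]
So $A\cap B$ is not syndetic, and no filter of syndetic sets contains
$\G\cup\{A\}$.

\emph{The thick factor.} By Lemma~\ref{lem:size}(1), a filter consists of
thick sets exactly when it is contained in some $\F_x$. The sets $\bS\,x$
are closed, so $\F_x\sub\F_y$ exactly when $\bS\,y\sub\bS\,x$. Every left
ideal contains one of the form $\bS\,y$. Therefore the $\Theta$-maximal
filters are the filters $\bigcap M$ with $M$ a minimal left ideal (this
reproves \cite[Proposition 3.2]{Brian}). Such a filter is contained in
$p$ if and only if $p\in M$, that is, if and only if $M=L$.
\end{proof}

\section{Non-normality at points of $K(\bS)$}\label{sec:topology}

Let $\kappa=|S|$. An ultrafilter is \emph{uniform} if all its members
have size $\kappa$. The \emph{solution sets} of $S$ are the sets
$\{s: as=b\}$ and $\{s: sa=b\}$ for $a,b\in S$. One calls $S$ \emph{very
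weakly cancellative} if every union of fewer than $\kappa$ solution sets
has size less than $\kappa$. We use this assumption only through the
following known fact (see \cite[Lemma 6.34.3]{HS}).

\begin{lemma}\label{lem:uniform}
If $S$ is very weakly cancellative, then every minimal ultrafilter is
uniform.
\end{lemma}

\begin{proof}
Suppose $W\in p$ and $|W|<\kappa$, and let $V=W/p$. If $s\in V$, then
$s^{-1}W$ meets $W$, so $sa=b$ for some $a,b\in W$. Hence $|V|<\kappa$.
For each $x\in\bS$ we have $\bS\,xp=L$, so $p=yxp$ for some $y$, and
$V/x\in y$. Thus $V$ is syndetic. But then $S$ is the union of the
solution sets $\{t: st=v\}$, with $s$ in a finite set and $v\in V$. There
are fewer than $\kappa$ of these, a contradiction.
\end{proof}

The next lemma says that $\kappa$ derived sets do not suffice to tell $e$
from the other members of $E$. It takes the place of
\cite[Lemma 3.10]{BH}. The recursion is the familiar one for splitting a
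thick set, as in \cite[Lemma 3.7]{BH}, applied to $\kappa$ sets at once.

\begin{lemma}\label{lem:move}
Assume that all members of $L$ are uniform, and let $\A$ be a family of
at most $\kappa$ subsets of $S$. There is $f\in E$ such that $pf\neq p$
and $A/f=A/e$ for every $A\in\A$.
\end{lemma}

\begin{proof}
For $A\in\A$ let $T_A=\big(A\sd(A/e)\big)^c$. By \eqref{eq:compose},
\begin{equation}\label{eq:agree}
T_A/x=S\quad\text{if and only if}\quad A/x=A/(xe).
\end{equation}
Taking $x=p$ shows that $T_A\in\F$. Let $\B$ consist of $S$ and the
finite intersections of the sets $T_A$. If $B\in\B$ and $|W|<\kappa$,
then $B\setminus W$ belongs to $\F$ by uniformity, so it is thick.

List $\B\times\pf(S)\times\{0,1\}$ as
$\langle(B_\alpha,H_\alpha,i_\alpha)\rangle_{\alpha<\kappa}$. By the last
observation we can choose $t_\alpha\in S$ recursively so that
\[
\textstyle H_\alpha t_\alpha\sub
B_\alpha\setminus\bigcup_{\gamma<\alpha}H_\gamma t_\gamma .
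\]
The two sets $Y_i=\bigcup\{H_\alpha t_\alpha: i_\alpha=i\}$ are disjoint,
and each meets every member of $\B$ in a thick set. Let $Y$ be one of
them that is not in $p$.

By Lemma~\ref{lem:size}(1) there is $x$ with $Y/x=S$ and $T_A/x=S$ for
all $A\in\A$. Choose $f\in E\cap\bS\,x$. By \eqref{eq:compose} the same
equations hold with $f$ in place of $x$. Hence $Y\in pf$, so $pf\neq p$.
Finally \eqref{eq:agree} gives $A/f=A/(fe)=A/e$ for $A\in\A$.
\end{proof}

\begin{theorem}\label{thm:nonnormal}
Assume that all members of $L$ are uniform and that $p$ is not isolated
in $L$. If $K(\bS)\sub X\sub\bS$, then $X\setminus\{p\}$ is not normal.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:transversal}, $P=L\setminus\{p\}$ and
$Q=(\cl{pE}\cap X)\setminus\{p\}$ are disjoint closed subsets of
$X\setminus\{p\}$. Let $U$ be an open subset of $X\setminus\{p\}$
containing $P$. It suffices to find a point of $Q$ in the closure of $U$.

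Let $D=\{s\in S: sp\neq p\}$. Since $L=\cl{Sp}$ and $p$ is not isolated
in $L$, we have $p\in\cl{Dp}$. For each $s\in D$ we have $sp\in P$, so
we may choose $A_s\in sp$ with $\cl{A_s}\cap X\sub U$. Let $f$ be given
by Lemma~\ref{lem:move} for the family $\{A_s: s\in D\}$. Then $pf\in Q$.

For $s\in D$ we have $A_s\in sp=spe$, so $A_s/f=A_s/e\in sp$, and hence
$A_s\in spf$. As $spf\in K(\bS)\sub X$, this shows that $Dpf\sub U$. By
continuity of multiplication on the right by $f$, we conclude that
$pf\in\cl{Dpf}\sub\cl U$.
\end{proof}

Put $\Fix(a)=\{s\in S: sa=a\}$. The case $X=S^*$ of the next corollary is
\cite[Theorem 3.11]{BH}, and the counting step in its proof is that of
\cite[Lemma 3.3]{BH}. We use the classical fixed point theorem
\cite[Theorem 3.35]{HS}: if the continuous extension to $\bS$ of a map
$h\colon S\to S$ fixes $q$, then $\{a: h(a)=a\}\in q$.

\begin{corollary}\label{cor:nonnormal}
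Assume that $S$ is very weakly cancellative and that, for some $k\in\N$,
$|\Fix(a)|\le k$ for all $a\in S$. Then $K(\bS)\sub S^*$, and
$X\setminus\{p\}$ is not normal whenever $p\in K(\bS)\sub X\sub\bS$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:uniform} all minimal ultrafilters are uniform, hence
nonprincipal. It remains to see that $p$ is not isolated in $L$. If
$sp=p$, then $\{a: sa=a\}\in p$. If this held for $k+1$ distinct elements
$s$, then intersecting the corresponding members of $p$ would give an $a$
with $|\Fix(a)|>k$. So $D=\{s: sp\neq p\}$ is cofinite, and $D\in e$.
Therefore $p=ep\in\cl{Dp}$, while $Dp\sub L\setminus\{p\}$.
\end{proof}

\begin{corollary}
If $p$ belongs to $K(\beta\N,+)$ or to $K(\beta\N,\cdot)$, then $p$ is a
non-normality point of $\N^*$.
\end{corollary}

\begin{proof}
Both semigroups are cancellative, so Corollary~\ref{cor:nonnormal}
applies with $k=1$.
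\end{proof}

\begin{thebibliography}{99}

\bibitem{BHM} V. Bergelson, N. Hindman, and R. McCutcheon, \emph{Notions
of size and combinatorial properties of quotient sets in semigroups},
Topology Proc. \textbf{23} (1998), 23--60.

\bibitem{BS} A. B\l aszczyk and A. Szyma\'nski, \emph{Some non-normal
subspaces of the \v Cech--Stone compactification of a discrete space},
Abstracta, Eighth Winter School on Abstract Analysis, Czechoslovak Academy
of Sciences, Prague, 1980, 35--38.

\bibitem{Brian} W. Brian, \emph{Ideals and idempotents in the uniform
ultrafilters}, arXiv:1505.02102.

\bibitem{BH} W. Brian and N. Hindman, \emph{Factoring a minimal
ultrafilter into a thick part and a syndetic part}, Fund. Math.
\textbf{252} (2021), 121--145. Results are numbered as in the May 2018
preprint, arXiv:1805.07000.

\bibitem{Burns} S. D. Burns, D. Davenport, S. Frankson, C. Griffin,
J. H. Johnson Jr., and M. Kebe, \emph{Characterizing $(\F,\G)$-syndetic,
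$(\F,\G)$-thick, and related notions of size using derived sets along
ultrafilters}, arXiv:2503.05579.

\bibitem{Griffin} C. Griffin, \emph{A characterization of piecewise
$\F$-syndetic sets}, arXiv:2311.09436.

\bibitem{HS} N. Hindman and D. Strauss, \emph{Algebra in the Stone--\v Cech
Compactification: Theory and Applications}, second edition, de Gruyter,
Berlin, 2012.

\bibitem{Logunov} S. Logunov, \emph{On Szyma\'nski theorem on hereditary
normality of $\beta\omega$}, Comment. Math. Univ. Carolin. \textbf{63}
(2022), 507--512.

\bibitem{Raj} M. Rajagopalan, \emph{$\beta N-N-\{p\}$ is not normal},
J. Indian Math. Soc. \textbf{36} (1972), 173--176.

\bibitem{Warren} N. M. Warren, \emph{Properties of Stone--\v Cech
compactifications of discrete spaces}, Proc. Amer. Math. Soc. \textbf{33}
(1972), 599--606.

\end{thebibliography}

\end{document}
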